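\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ch}{\mathfrak{c}}

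\title[Namikawa-Weyl groups of arbitrary quiver varieties]{Namikawa-Weyl groups of arbitrary conical quiver varieties and symmetries of Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Namikawa-Weyl group of every conical quiver variety, assuming neither a framing nor a symplectic resolution. If the dimension vector $v$ carries a simple representation and is not of O'Grady type, the solutions $0<\beta<v$ of $(\beta,v-\beta)=-2$ form a root system, and the Namikawa-Weyl group is its Weyl group. We give a formula for the coroots, and prove that these are the roots and coroots of the Lie algebra of degree 2 functions on the Coulomb branch. This extends results of Wu and of van de Kreeke.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Weyl groups of conical symplectic singularities}
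We begin with the group to be computed. Let $X$ be a conical symplectic singularity and $Y\to X$ a $\QQ$-factorial terminalization, for instance a projective symplectic resolution. Any two choices of $Y$ are isomorphic in codimension 1, so $\h_X:=H^2(Y^{\reg},\CC)$ depends only on $X$.

The slice to a codimension 2 symplectic leaf $L$ is a Kleinian singularity, over which $Y$ restricts to the minimal resolution $\tilde S_L$. The space $H^2(\tilde S_L,\CC)$ is the reflection representation of a Weyl group $\widehat W_L$ of type $A$, $D$ or $E$. Monodromy along $L$ acts on both by diagram automorphisms, and we write $\h_L$ and $W_L$ for the fixed points. The \emph{type} of $W_L$ is that of the system of roots restricted to $\h_L$; thus folding $D_{n+1}$ gives $B_n$ and folding $A_{2n-1}$ gives $C_n$. By \cite[Lemma 2.8]{Los}, restriction of classes is an isomorphism
\begin{equation}\label{eq:decomp}
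\h_X\xrightarrow{\ \sim\ }H^2(X^{\reg},\CC)\oplus\bigoplus_L\h_L .
\end{equation}

\begin{definition}
The \emph{Namikawa-Cartan space} of $X$ is $\h_X$. The \emph{Namikawa-Weyl group} is $W=\prod_LW_L$, acting on $\h_X$ through \eqref{eq:decomp}.
\end{definition}

Namikawa \cite{Nam} showed that $\h_X/W$ is the base of the universal Poisson deformation of $X$.

\subsection{Quiver varieties}
Let $Q$ be a finite quiver, possibly with loops. Let $\alpha_i$, $i\in Q_0$, be the standard basis of $\ZZ^{Q_0}$, and put
\[
(\beta,\gamma)=2\,\beta\cdot\gamma-\sum_{a\in Q_1}\bigl(\beta_{t(a)}\gamma_{h(a)}+\beta_{h(a)}\gamma_{t(a)}\bigr),\qquad p(\beta)=1-\tfrac12(\beta,\beta).
\]
We write $\beta<\gamma$ if $\gamma-\beta$ is nonzero with nonnegative entries. Fix a dimension vector $v$. After deleting vertices we may assume that all $v_i$ are positive. The group $G=\GL(v)/\CC^*$ acts on the space $R$ of $v$-dimensional representations of $Q$, and we let $\mu$ be the moment map of $T^*R$. The character lattice of $G$ and its complexification are
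\[
\Lambda=\{\chi\in\ZZ^{Q_0}\mid\chi\cdot v=0\},\qquad\p=\Lambda\otimes\CC .
\]
For $\lambda\in\p$ and $\theta\in\Lambda_\QQ$ we set
\[
\M^\theta_\lambda(v)=\mu^{-1}(\lambda)^{\theta\text{-}ss}/\!/G,\qquad X^\theta=\M_0^\theta(v),\qquad X=\M_0^0(v),
\]
with reduced scheme structures. The variety $X$ is a conical symplectic singularity \cite[Theorem 1.2]{BS}. Framed quiver varieties are those for which some $v_i$ equals 1.

We call $\theta$ \emph{generic} if $\theta\cdot\beta\ne0$ for every $0<\beta<v$ not proportional to $v$. A character $\chi$ gives a tautological line bundle $\cO(\chi)$ on the stable locus of $X^\theta$, with signs chosen so that $\cO(\theta)$ is ample. We write $\kappa_\theta(\chi)=c_1(\cO(\chi))$.

Our results are expressed through the function
\[
f(\beta)=-(\beta,v-\beta).
\]
By \cite[Theorem 1.2, Corollary 5.7]{CB1}, $\mu^{-1}(0)$ contains a simple representation if and only if $f(\beta)\ge2$ for all $0<\beta<v$. The set of nonzero dimension vectors with this property is denoted by $\Sigma_0$. The computation of $W$ reduces to $v\in\Sigma_0$, see Section \ref{ss:sigma}.

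\begin{definition}
For $v\in\Sigma_0$ we put
\[
\Phi_v=\{\beta\in\ZZ^{Q_0}\mid 0<\beta<v,\ (\beta,v-\beta)=-2\}.
\]
We call $v$ \emph{exceptional} if $v/2\in\Phi_v$.
\end{definition}

Exceptional vectors are the ``$(2,2)$ case'' of \cite{BS}, the analogue of O'Grady's ten-dimensional moduli space.

An \emph{affine subquiver} is a full subquiver $D$ of extended Dynkin type, the one-loop quiver included. We write $\delta_D$ for its minimal imaginary root and $W_D$ for the corresponding finite Weyl group. A vertex of $D$ is \emph{extending} if its coefficient in $\delta_D$ is 1.

\subsection{The Namikawa-Weyl group of a quiver variety}
We first describe what is known. McGerty and Nevins \cite{MN2} computed $W$ for framed Dynkin quivers. Wu \cite{Wu} treated the affinizations of all smooth framed quiver varieties. He showed that factors of types $A$, $B$, $D$, $E$, $G_2$ occur, that $C_n$ ($n\ge3$) and $F_4$ do not, and that $B_n$ and $G_2$ require a wild quiver. He recovers $W$ from the linear relations among three kinds of ``codimension 2 roots''. The framing enters through Kirwan surjectivity \cite{MN1}. Van de Kreeke \cite{vdK} computed the monodromy leaf by leaf, using $A_\infty$-methods, for quiver varieties that have a symplectic resolution. He also mentions work in progress by Bellamy and Schedler based on variation of GIT. In the framed case, the relation between $W$ and variation of GIT is established in \cite{BCS}.

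Symplectic duality \cite{BLPW} predicts that $W$ is the Weyl group of the Hamiltonian symmetries of the Coulomb branch of $(G,R)$. Loop-free vertices with $(v,\alpha_i)=0$ are known to give such symmetries \cite[Appendix A]{BFN2}, but they need not give all of them \cite{GH}.

We treat all dimension vectors, give closed formulas for the roots and coroots, and prove this prediction. Let $[v]$ be a set with a map $r\mapsto i(r)$ to $Q_0$ whose fibers have sizes $v_i$. Each subset $S\subset[v]$ has a dimension vector $\dim S$. Put $(r,s)=(\alpha_{i(r)},\alpha_{i(s)})$. Take variables $z_r$, $r\in[v]$, and regard $\chi\in\p$ as the linear form $\sum_r\chi_{i(r)}z_r$. For $\beta\in\Phi_v$ define
\begin{equation}\label{eq:h}
h_\beta=\sum_{\dim S=\beta}\ \sum_{r\in S}\frac{\partial F_S}{\partial z_r},\qquad F_S=\prod_{r\in S,\ s\notin S}(z_r-z_s)^{-(r,s)} .
\end{equation}

\begin{theorem}\label{thm:main}
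Let $v\in\Sigma_0$ be non-exceptional and let $\theta$ be generic, so that $Y=X^\theta$ is a $\QQ$-factorial terminalization of $X$.
\begin{enumerate}
\item The map $\kappa_\theta:\Lambda\to H^2(Y^{\reg},\ZZ)$ is an isomorphism. In particular it identifies $\p$ with $\h_X$.
\item The set $\Phi_v$ embeds in $\p^*$, and is a reduced root system in its span. Its irreducible components correspond bijectively to the codimension 2 leaves of $X$, and its Weyl group is $W$.
\item For $\beta\in\Phi_v$ the function $h_\beta$ lies in $\p$, we have $h_\beta\cdot\beta>0$, and the reflection of $W$ with root $\beta$ acts on $\p$ by
\[
\chi\mapsto\chi-(\chi\cdot\beta)\beta^\vee,\qquad\beta^\vee=\frac{2h_\beta}{h_\beta\cdot\beta}.
\]
\item The degree 2 functions on the Coulomb branch of $(G,R)$ form a reductive Lie algebra with Cartan subalgebra $\p$ and roots $\Phi_v$. Its Weyl group equals $W$ as a subgroup of $\GL(\p)$.
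\end{enumerate}
\end{theorem}

If $v$ is divisible here, then $X$ has no projective symplectic resolution \cite[Theorem 1.5]{BS}. For exceptional $v$ the space $\h_X$ is larger than $\p$, and we have the following answer instead.

\begin{theorem}\label{thm:exc}
Let $v=2u\in\Sigma_0$ be exceptional. Then $\h_X\cong\p\oplus\CC$, and one of the following holds.
\begin{enumerate}
\item We have $u\in\Sigma_0$. Then $\Phi_v\setminus\{u\}$ embeds in $\p^*$ as a reduced root system in its span, and $W$ is the product of its Weyl group with $\ZZ/2\ZZ$.
\item The quiver consists of disjoint affine subquivers $D,D'$ and a path joining an extending vertex of each, with interior vertices $1,\dots,k$, where $k\ge0$. Moreover $u=\delta_D+\alpha_1+\dots+\alpha_k+\delta_{D'}$. Then $W=W_D\times W(B_{k+2})\times W_{D'}$.
\item The quiver consists of an affine subquiver $D$ and one arrow joining an extending vertex to a further vertex $i$. Moreover $u=2\delta_D+\alpha_i$. Then $W=W_D\times W(G_2)$.
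\end{enumerate}
\end{theorem}

The main theorem of \cite{Wu} now takes the following form.

\begin{corollary}\label{cor:types}
\begin{enumerate}
\item For arbitrary $Q$ and $v$, every factor $W_L$ has type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$ or $G_2$. All these types occur.
\item If $v\in\Sigma_0$ and some factor is multiply laced, there is an affine subquiver $D$ with $v\ge2\delta_D$, $(v,\delta_D)=-2$ and $\sum_{i\notin D}v_i\ge2$.
\item For $v\in\Sigma_0$, the factors of type $G_2$ correspond bijectively to the affine subquivers $D$ with the following properties. Exactly one arrow joins $D$ to its complement. Its ends are an extending vertex $o\in D$ and a loop-free vertex $i$ with $v_i=2$ and $(v,\alpha_i)=0$. Finally, $v|_D$ is $3\delta_D$, $3\delta_D+\alpha_o$ or $4\delta_D$.
\end{enumerate}
\end{corollary}

For indivisible $v$, the surjectivity of $\kappa_\theta$ over $\QQ$ is a special case of a recent theorem of Davison and Hennecart \cite{DH} on tautological generation of BPS cohomology, which holds for all dimension vectors; see also \cite{SV}. Our proof of Theorem \ref{thm:main}(1) uses neither these results nor \cite{MN1}.

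\subsection{Structure of the paper}
Section \ref{s:facts} collects the results that we quote. Part (1) of Theorem \ref{thm:main} is proved in Section \ref{s:taut}. Part (2), Theorem \ref{thm:exc} and Corollary \ref{cor:types} are proved in Section \ref{s:leaves}. In Section \ref{s:git} we vary $\theta$, obtaining the crepant partial resolutions and the class group of $X$, as well as a finite $W$-stable set of lines spanning $\p^*$. Section \ref{s:coulomb} uses these lines to prove parts (3) and (4), and contains examples.

\section{Facts about quiver varieties}\label{s:facts}

\subsection{The set $\Sigma_0$}\label{ss:sigma}
An element $\beta\in\Sigma_0$ has connected support. Either it is $\alpha_i$ for a loop-free vertex $i$, so that it is real and $p(\beta)=0$, or $(\beta,\alpha_i)\le0$ for all $i$, so that it is imaginary and $p(\beta)>0$. The isotropic elements of $\Sigma_0$ are the vectors $\delta_D$. The only other elements supported on an affine subquiver are simple roots.

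\begin{theorem}[{\cite[Theorem 8.1]{CB1}}]\label{thm:81}
Let $Q$ be connected, let $u\in\ZZ_{>0}^{Q_0}$ satisfy $(u,\alpha_i)\le0$ for all $i$, and suppose $u\notin\Sigma_0$. Then either $Q$ is affine, or $Q_0=J\sqcup K$ with exactly one arrow between $J$ and $K$, whose ends $j\in J$ and $k\in K$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $u_j=u_k=1$;
\item[(b)] $u_j=1$, the subquiver $K$ is affine with extending vertex $k$, and $u|_K=m\delta_K$ with $m\ge2$.
\end{enumerate}
\end{theorem}

For arbitrary $v$, the canonical decomposition \cite[Theorem 1.1, Proposition 1.2]{CB2} writes $X$ as a product of varieties $\M_0^0(v')$ with $v'\in\Sigma_0$ and symmetric powers $S^m\M^0_0(\delta_D)$ with $m\ge2$. Such a symmetric power has Namikawa-Weyl group $W_D\times\ZZ/2\ZZ$ \cite[Proposition 2.2]{BC}, and the group of a product is the product of the groups. So nothing is lost by the following.

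\begin{convention}
From now on $v\in\Sigma_0$.
\end{convention}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\beta\in\Phi_v$ is proportional to $v$, then $\beta=v/2$.
\item Distinct imaginary $\beta,\gamma\in\Sigma_0$ with $(\beta,\gamma)\ge-1$ have disjoint supports.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $v=nu$ and $\beta=lu$ with $u$ indivisible. Then $l(n-l)(u,u)=-2$. As $(u,u)$ is even, $l=n-l=1$.

(2) Suppose the coordinatewise minimum $\eta$ of $\beta$ and $\gamma$ is nonzero. By symmetry we may assume $\eta<\gamma$. We have
\[
(\beta,\gamma)=(\beta,\eta)+(\eta,\gamma-\eta)+(\beta-\eta,\gamma-\eta).
\]
The first term is at most 0 because $\beta$ is imaginary. The second is at most $-2$ because $\gamma\in\Sigma_0$. The third is at most 0 because its arguments have disjoint supports. This is a contradiction.
\end{proof}

\subsection{Symplectic leaves}
Assume $\lambda=0$ or $\theta=0$. Let $\Sigma_{\lambda,\theta}$ be the set of positive roots $\beta$ orthogonal to $\lambda$ and $\theta$ such that $p(\beta)>\sum p(\gamma^k)$ for every decomposition $\beta=\sum\gamma^k$ into two or more such roots. These are the dimension vectors of the $\theta$-stable representations with moment $\lambda$ \cite[Theorem 1.3]{BS}. We have $\Sigma_{0,0}=\Sigma_0$ and $v\in\Sigma_{\lambda,\theta}$. A point of $\M_\lambda^\theta(v)$ is a direct sum of pairwise non-isomorphic stable representations, of dimensions $\beta^j$ and with multiplicities $m_j$. The list $(\beta^j,m_j)_j$ is its \emph{type}.

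\begin{theorem}\label{thm:leaves}
\begin{enumerate}
\item \cite[Theorems 1.2, 1.9, 1.15]{BS} The variety $\M_\lambda^\theta(v)$ is an irreducible symplectic singularity, and its smooth locus is the stable locus. The points of a given type form one symplectic leaf, of dimension $2\sum_jp(\beta^j)$.
\item \cite[Theorem 1.2]{CB1}, \cite[Corollary 6.4]{CB3} The fiber $\mu^{-1}(\lambda)$ is irreducible of dimension $\dim R+p(v)$. The preimage in it of a codimension $2c$ leaf of $\M_\lambda^0(v)$ has codimension at least $c$.
\end{enumerate}
\end{theorem}

Given a type, we write $m=(m_j)$ and $\iota(\rho)=\sum_j\rho_j\beta^j$, so that $\iota(m)=v$.

\begin{lemma}\label{lem:codim}
\begin{enumerate}
\item The leaf of type $(\beta^j,m_j)_j$ has codimension
\begin{equation}\label{eq:codim}
2+\sum_jm_j\bigl(f(\beta^j)-2\bigr)+2\sum_j(m_j-1)p(\beta^j).
\end{equation}
\item Let $0<\beta<v$. Suppose that $\theta=0$, or that $\beta$ and $v-\beta$ are roots orthogonal to $\theta$. Then $X^\theta$ has a leaf of codimension at most $2f(\beta)-2$ for which $\beta=\iota(\rho)$ with $0<\rho<m$.
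\end{enumerate}
\end{lemma}
\begin{proof}
(1) Substitute $-(\beta^j,v)=f(\beta^j)-2+2p(\beta^j)$ into $2p(v)=2-\sum m_j(\beta^j,v)$, and subtract $2\sum p(\beta^j)$.

(2) Each $\gamma\in\{\beta,v-\beta\}$ is a sum of elements $\gamma^k\in\Sigma_{0,\theta}$ with $\sum p(\gamma^k)\ge p(\gamma)$. For a root orthogonal to $\theta$ this follows by induction from the definition. For $\theta=0$ it also follows by induction: a vector $\gamma\notin\Sigma_0$ splits as $\gamma'+\gamma''$ with $(\gamma',\gamma'')\ge-1$, and then $p(\gamma')+p(\gamma'')\ge p(\gamma)$. Choose a stable representation for each term of the two sums, taking them pairwise non-isomorphic for the imaginary terms. Their direct sum lies on a leaf of dimension at least $2p(\beta)+2p(v-\beta)=2p(v)+2-2f(\beta)$.
\end{proof}

\subsection{Local structure}
Let $x\in\M_\lambda^{\theta_0}(v)$ have type $(\beta^j,m_j)_j$. Its \emph{local quiver} $\underline Q$ has a vertex for each $j$, with $p(\beta^j)$ loops at $j$ and $-(\beta^j,\beta^k)$ arrows between $j\ne k$. The map $\iota$ preserves the bilinear forms, so $m\in\Sigma_0(\underline Q)$. The stabilizer of a polystable representative of $x$ is $H=\GL(m)/\CC^*$, and $\chi|_H=(\chi\cdot\beta^j)_j$ for $\chi\in\Lambda$.

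\begin{theorem}[{\cite[\S4]{CB3}, \cite[\S3]{BS}, \cite[\S3]{BC}, \cite[\S2.3]{Wu}}]\label{thm:local}
An analytic neighbourhood of $x$ is isomorphic to a neighbourhood of $0$ in $\M_0^0(\underline Q,m)$. Over these neighbourhoods, $\mu^{-1}(\lambda)^{\theta_0\text{-}ss}$ is $G$-equivariantly isomorphic to $G\times^H\underline\mu^{-1}(0)$. If $\lambda=0$ and $\theta$ is close to $\theta_0$, this identifies $X^\theta\to X^{\theta_0}$ with $\M_0^{\theta|_H}(\underline Q,m)\to\M_0^0(\underline Q,m)$, and $\cO(\chi)$ with $\cO(\chi|_H)$.
\end{theorem}

We also need the classical two-dimensional case. Let $\Gamma$ be a loop-free extended Dynkin graph, with form $\langle\ ,\ \rangle$ and minimal imaginary root $\delta$. Put
\[
P=\{\chi\in\CC^{\Gamma_0}\mid\chi\cdot\delta=0\},\qquad\Delta=\{0<\rho<\delta\mid\langle\rho,\rho\rangle=2\}.
\]
Then $\Delta$ maps bijectively onto the corresponding finite root system in $P^*$.

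\begin{theorem}[\cite{Kro}; see also \cite{BC}]\label{thm:klein}
The surface $\M^\theta_0(\Gamma,\delta)$ is singular if $\theta$ lies on a root hyperplane. If $\theta$ lies in a Weyl chamber $\ch$, it is the minimal resolution $\tilde S$ of the Kleinian singularity $\M_0^0(\Gamma,\delta)$. The tautological classes then give an isomorphism $k_\ch:P\to H^2(\tilde S,\CC)$, whose dual takes the exceptional curves to the simple roots of $\ch$. For $y$ in the Weyl group, $k_{y\ch}=k_\ch\circ y^{-1}$.
\end{theorem}

\subsection{Terminalizations}\label{ss:term}
Let $\theta$ be generic. All summands at a point of $X^\theta$ have dimension proportional to $v$. Hence $\chi|_H$ is trivial, and $\cO(\chi)$ is defined on all of $X^\theta$.

If $v$ is not exceptional, the singular locus of $X^\theta$ has codimension at least 4 by \eqref{eq:codim} and Lemma \ref{lem:basic}(1). So $X^\theta$ is terminal \cite{Nam0}. It is locally factorial by \cite[Theorem 1.10]{BS}, and we take $Y=X^\theta$.

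If $v=2u$ is exceptional, the singular locus of $X^\theta$ is the closure of the leaf of type $(u,1;u,1)$. This leaf has codimension 2 and slice $A_1$. Blowing up the singular locus gives a projective symplectic resolution $Y$ \cite[Theorem 1.6]{BS}. As symplectic resolutions are semismall, $Y\to X^\theta$ has exactly one exceptional prime divisor, which we call $E_0$.

We use the following standard facts about a general conical symplectic singularity; see \cite{Nam} and \cite[\S\S4.4--4.5]{LMBM}. The Chern class identifies $\Pic(Y^{\reg})\otimes\QQ$ with $H^2(Y^{\reg},\QQ)$. The real classes of positive degree on all exceptional curves of all $\tilde S_L$ form a Weyl chamber of $W$; we call them \emph{dominant}. The exceptional prime divisors $E$ of $Y\to X$ correspond to the monodromy orbits of these curves. When the curves in an orbit are disjoint and $C$ is one of them, the corresponding simple reflection is
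\begin{equation}\label{eq:PL}
h\mapsto h+(h\cdot C)[E].
\end{equation}
Note also that $W_L$ is the stabilizer of the subspace $\h_L$ in $\widehat W_L$, since $\h_L$ contains a regular vector.

\section{Tautological line bundles}\label{s:taut}
In this section we compute $H^2(Y^{\reg},\ZZ)$. Following Crawley-Boevey and Van den Bergh \cite{CBV}, we exchange the stability parameter for a deformation parameter and project to $R$. Fix a generic $\theta$, put $Z=\mu^{-1}(\theta)$, and let $\pi:Z\to R$ be the projection.

\subsection{Representations with non-scalar endomorphisms}
For $x\in R$ the linear map $y\mapsto\mu(x,y)$ has rank $v\cdot v-\dim\End(x)$. So $\pi^{-1}(x)$ is empty or an affine space of dimension $\dim\End(x)+p(v)-1$. Let $R^b$ be the open set where $\End(x)=\CC$, and let $Z^b=\pi^{-1}(R^b)$. Over $R^b$ the linear map is onto the dual of the Lie algebra of $G$, so $Z^b\to R^b$ is a bundle of affine spaces.

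\begin{proposition}\label{prop:brick}
The set $R\setminus R^b$ has codimension at least 2 in $R$. If $v$ is not exceptional, then $Z\setminus Z^b$ has codimension at least 2 in $Z$. If $v$ is exceptional, it contains at most one prime divisor.
\end{proposition}
\begin{proof}
We count pairs of a representation and an endomorphism, as in \cite{Kac}. Let $\xi\in\mathfrak{gl}(v)$ be non-scalar with $k$ distinct eigenvalues. Let $\eta^1,\dots,\eta^n$ be the dimension vectors of the nonzero spaces $\ker(\xi-c)^l/\ker(\xi-c)^{l-1}$, where $c\in\CC$ and $l\ge1$. They add up to $v$, and $n\ge\max(k,2)$. Therefore
\[
d:=\tfrac12\sum_jf(\eta^j)=\tfrac12\sum_j(\eta^j,\eta^j)-\tfrac12(v,v)\ \ge\ n .
\]
The centralizer of $\xi$ has dimension $\sum_j\eta^j\cdot\eta^j$. The representations commuting with $\xi$ form a vector space of dimension $\sum_j\sum_a\eta^j_{t(a)}\eta^j_{h(a)}$. Fix the Jordan type of $\xi$ and let the eigenvalues vary. The pairs $(x,\xi)$ with $\xi\in\End(x)$ then form an irreducible variety of dimension
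\[
k+v\cdot v-\tfrac12\sum_j(\eta^j,\eta^j)=\dim R+k-d .
\]

Partition $R\setminus R^b$ into finitely many irreducible locally closed sets $T$, each contained in $\pi(Z)$ or disjoint from it, on which $e=\dim\End(x)$ is constant. The pairs with $x\in T$ form a vector bundle of rank $e$ over $T$. Using the Jordan type of its general point, we obtain
\begin{equation}\label{eq:T}
\dim T+e\le\dim R+k-d .
\end{equation}
The spectral projectors of $\xi$ lie in $\End(x)$, so $k\le e$. Thus $T$ has codimension at least $d\ge2$.

Suppose $T\subset\pi(Z)$. Then $\pi^{-1}(T)$ is irreducible, and by \eqref{eq:T} its codimension in $Z$ is at least $1+d-k\ge1$. If the codimension is 1, then $d=n=k$. So $\xi$ is semisimple, the $\eta^j$ are the dimensions of its eigenspaces, and they all lie in $\Phi_v$. Each eigenspace is a direct summand of $x$. Taking the trace of $\mu(x,y)=\theta$ on the corresponding block gives $\theta\cdot\eta^j=0$. By genericity and Lemma \ref{lem:basic}(1), $v$ is exceptional, $k=2$ and $\eta^1=\eta^2=v/2$. Moreover \eqref{eq:T} is an equality, so $T$ is dense in the closure of the image of the variety of pairs of this one Jordan type. This can happen for at most one $T$.
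\end{proof}

\subsection{The Namikawa-Cartan space}
\begin{theorem}\label{thm:kirwan}
If $v$ is not exceptional, then $H^1(Y^{\reg},\ZZ)=0$ and $\kappa_\theta:\Lambda\to H^2(Y^{\reg},\ZZ)$ is an isomorphism. If $v$ is exceptional, then $\kappa_\theta:\Lambda_\QQ\to H^2((X^\theta)^{\reg},\QQ)$ is an isomorphism, and $\h_X=\p\oplus\CC[E_0]$.
\end{theorem}
\begin{proof}
Let $Z^s\subset Z$ be the locus of simple representations and $K\subset G$ a maximal compact subgroup. By the Kempf--Ness theorem, the $\theta$-stable locus of $\mu^{-1}(0)$ is $G\times^KN_1$. Here $N_1$ consists of the points with trivial stabilizer at which the real and complex moment maps equal $\theta$ and $0$. Likewise $Z^s=G\times^KN_2$, where the two values are interchanged. Multiplication by a suitable quaternion maps $N_1$ onto $N_2$ and commutes with $K$; see \cite[\S\S2--3]{Nak}. Hence
\[
H^*((X^\theta)^{\reg},\ZZ)\cong H^*_G(Z^s,\ZZ)
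\]
as algebras over $H^*(BG,\ZZ)$. Recall that $H^1(BG,\ZZ)=0$ and $H^2(BG,\ZZ)=\Lambda$.

Removing a closed invariant subset of codimension at least 2 from a smooth $G$-variety does not change $H^i_G(-,\ZZ)$ for $i\le2$. So Proposition \ref{prop:brick} gives
\[
H^i(BG,\ZZ)=H^i_G(R^b,\ZZ)=H^i_G(Z^b,\ZZ),\qquad i\le2 .
\]

Suppose $v$ is not exceptional. By \eqref{eq:codim} and Lemma \ref{lem:basic}(1), the non-open leaves of $\M^0_\theta(v)$ have codimension at least 4. By Theorem \ref{thm:leaves}(2), $Z\setminus Z^s$ has codimension at least 2. The smooth varieties $Z^s$ and $Z^b$ therefore agree outside codimension 2, which proves the first assertion.

Suppose $v=2u$ is exceptional, and use rational coefficients. The leaf of type $(u,2)$ has codimension 6, so its preimage in $Z$ has codimension at least 3. Let $Z'$ be the set of points with trivial stabilizer outside this preimage. It is smooth and open. By Proposition \ref{prop:brick} and the Gysin sequence for $Z'\cap Z^b\subset Z'$, the map $\Lambda_\QQ\to H^2_G(Z')$ is injective with cokernel of dimension at most 1.

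The set $N=Z'\setminus Z^s$ consists of the non-split extensions between two non-isomorphic simple representations of dimension $u$. Thus $N/G$ is a $\PP^1$-bundle over the complement of the diagonal in $\M^0_\theta(u)^2$. The smooth connected fourfold $\M_\theta^0(u)$ has no odd cohomology \cite{CBV}. So $N$ is connected and $H^1_G(N)=0$.

By Theorem \ref{thm:local}, each fiber $\PP^1$ has a neighbourhood in $Z'/G$ that is open in $T^*\PP^1\times\CC^8$, with $N/G$ corresponding to $\PP^1\times\CC^8$. Hence $N$ is a smooth divisor of degree $-2$ on this fiber. On the other hand, $\cO(\chi)$ has degree $\pm\chi\cdot u=0$ on it. We conclude that $H_G^2(Z')=\Lambda_\QQ\oplus\QQ[N]$. The Gysin sequence
\[
\QQ[N]\to H^2_G(Z')\to H^2_G(Z^s)\to H^1_G(N)=0
\]
now gives $H^2_G(Z^s)=\Lambda_\QQ$. Finally, the kernel of $H^2(Y)\to H^2((X^\theta)^{\reg})$ is spanned by the nonzero class $[E_0]$, and the bundles $\cO(\chi)$ extend to $Y$.
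\end{proof}

\section{Codimension 2 leaves}\label{s:leaves}

\subsection{Local root systems}
By \eqref{eq:codim}, a leaf $L$ of $X$ has codimension 2 if and only if all $\beta^j$ lie in $\Phi_v$ and $m_j=1$ whenever $\beta^j$ is imaginary. In that case, erasing the loops of $\underline Q$ leaves an extended Dynkin graph $\Gamma_L$, and $m$ is its minimal imaginary root $\delta$ \cite[Theorem 1.20]{BS}. The loops only contribute a vector space factor to the local model.

We write $P_L$ and $\Delta_L$ for the data of Theorem \ref{thm:klein} attached to $\Gamma_L$. Let $A_L$ be the group of permutations of the indices $j$ that preserve the vectors $\beta^j$. It acts on $\Gamma_L$ by automorphisms.

\begin{lemma}\label{lem:union}
We have $\Phi_v=\bigcup_L\iota(\Delta_L)$, where $L$ runs over the codimension 2 leaves.
\end{lemma}
\begin{proof}
Let $0<\rho<\delta$. The forms of $\underline Q$ and $\Gamma_L$ differ only in the diagonal entries at vertices with loops, and $\rho_j(\delta_j-\rho_j)=0$ at those vertices. Hence
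\[
f(\iota(\rho))=-\langle\rho,\delta-\rho\rangle=\langle\rho,\rho\rangle .
\]
So $\iota(\rho)\in\Phi_v$ if and only if $\rho\in\Delta_L$. By Lemma \ref{lem:codim}(2), each $\beta\in\Phi_v$ has the form $\iota(\rho)$ for a non-open leaf of codimension at most 2.
\end{proof}

\begin{lemma}\label{lem:indep}
The distinct vectors among the $\beta^j$ are linearly independent. Consequently the map $\p\to P_L$, $\chi\mapsto\chi|_H$, has image $P_L^{A_L}$.
\end{lemma}
\begin{proof}
For $\Gamma_L=\hat A_1$ this follows from Lemma \ref{lem:basic}(1). Otherwise, distinct imaginary $\beta^j$ have disjoint supports by Lemma \ref{lem:basic}(2). The real $\beta^j$ are distinct simple roots $\alpha_i$, say with $i\in J$. If an imaginary $\beta^j$ is present, the full subquiver on $J$ is isomorphic, as a graph, to a proper subgraph of $\Gamma_L$. It is then of finite type and supports no imaginary root. Thus each imaginary $\beta^j$ is nonzero at a vertex where all $\beta^k\ne\beta^j$ vanish, and independence follows.

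Given $a\in P_L^{A_L}$, we can therefore solve the equations $\chi\cdot\beta^j=a_j$. Any solution has $\chi\cdot v=a\cdot\delta=0$.
\end{proof}

Call $L$ \emph{ordinary} if $v/2\notin\iota(\Delta_L)$. By Lemma \ref{lem:basic}(1), this means that $\theta|_H$ lies in a Weyl chamber for generic $\theta$. If $v$ is not exceptional, every $L$ is ordinary.

If $v$ is exceptional, there is exactly one non-ordinary leaf $L_0$. It exists by Lemma \ref{lem:union}. The variety $X^\theta$ has a singular point over each point of $L_0$, by Theorems \ref{thm:local} and \ref{thm:klein}, and its singular locus is irreducible of codimension 2. So $\overline{L_0}$ is the image of $E_0$, which proves uniqueness.

The possible groups $A_L$ were also listed in \cite{vdK}. We use the convention $\hat D_3=\hat A_3$.

\begin{lemma}\label{lem:fold}
Let $L$ be ordinary with $A_L\ne1$. Then $\Gamma_L=\hat D_n$ with $n\ge3$, and exactly one vector is repeated among the $\beta^j$. It has the form $\delta_D$ and sits at extending vertices. Either it occurs twice, and $\Delta_L$ restricts to a root system of type $B_{n-1}$ on $P_L^{A_L}$, or it occurs three times, $n=4$, and the type is $G_2$. Two roots have the same restriction exactly when they lie in one $A_L$-orbit.
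\end{lemma}
\begin{proof}
Suppose $\beta^j=\beta^k$ with $j\ne k$. The number of edges between $j$ and $k$ is $-(\beta^j,\beta^j)$, which is even. A double edge would give $\Gamma_L=\hat A_1$ and $\beta^j=v/2$. So $\beta^j$ is isotropic, and $j,k$ are non-adjacent vertices with the same neighbours. In an extended Dynkin graph this happens only for opposite vertices of $\hat A_3$ and for two end vertices of $\hat D_n$ with a common neighbour.

Suppose the other two extending vertices also carry equal vectors. Let $\rho$ be the sum of one vertex from each pair and all vertices of multiplicity 2. Then $\rho\in\Delta_L$ and $\iota(\rho)=v/2$, which is excluded. Hence $A_L=\mathfrak S_2$, or $n=4$ and $A_L=\mathfrak S_3$. In both cases $A_L$ fixes an extending vertex, and we get the usual foldings of $D_n$ to $B_{n-1}$ and of $D_4$ to $G_2$.
\end{proof}

\subsection{The root system $\Phi_v$}
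As in \cite[\S3]{Wu}, we now read off $\h_L$ from the tautological classes.

\begin{proposition}\label{prop:roots}
For each ordinary leaf $L$, the set $\iota(\Delta_L)$ embeds in $\p^*$ as an irreducible reduced root system with Weyl group $W_L$. The spans of these root systems are linearly independent.
\end{proposition}
\begin{proof}
Let $\ch$ be the chamber containing $\theta|_H$. By Theorem \ref{thm:local}, the $\h_L$-component of $\kappa_\theta(\chi)$ is $k_\ch(\chi|_H)$. In the exceptional case, the $\h_L$-component of $[E_0]$ is zero. So \eqref{eq:decomp} and Theorem \ref{thm:kirwan} show that
\[
\p\longrightarrow\bigoplus_{L\text{ ordinary}}\h_L
\]
is surjective. Lemma \ref{lem:indep} then gives $\h_L=k_\ch(P_L^{A_L})$. Dually, the spaces $(P_L^{A_L})^*$ embed in $\p^*$ with linearly independent images. The embedding sends the restriction of $\rho\in\Delta_L$ to the functional $\chi\mapsto\chi\cdot\iota(\rho)$.

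The group $A_L$ fixes $\theta|_H$, so it acts by diagram automorphisms with respect to $\ch$. Since $W_L$ is the stabilizer of $\h_L$, it corresponds to the centralizer of $A_L$ in the Weyl group of $\Delta_L$. This centralizer is the Weyl group of the restricted root system. By Lemma \ref{lem:fold}, that system is reduced and irreducible, and roots with the same restriction have the same image under $\iota$.
\end{proof}

Together with Lemma \ref{lem:union}, this proves Theorem \ref{thm:main}(2). In particular, the mirrors of $W$ in $\p$ are the hyperplanes $\beta^\perp$ with $\beta\in\Phi_v$.

\subsection{Exceptional dimension vectors}
\begin{proof}[Proof of Theorem \ref{thm:exc}]
Theorem \ref{thm:kirwan} gives the claim about $\h_X$, so $\dim\h_X=|Q_0|$. If $u\in\Sigma_0$, then $L_0$ has type $(u,1;u,1)$. Its slice is $A_1$ and $\iota(\Delta_{L_0})=\{u\}$. Case (1) follows from Proposition \ref{prop:roots}. Assume now that $u\notin\Sigma_0$.

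\emph{Step 1. The quiver.} Theorem \ref{thm:81} applies to $u$, and $Q$ is not affine because $(u,u)=-2$. Write $u'=u|_J$ and $u''=u|_K$. For $i\in J\setminus\{j\}$ we have $(u',\alpha_i)\le0$, so $(u',u')\le(u',\alpha_j)\le2$.

In case (b), $(u',u')=2m-2$. Hence $m=2$ and $(u',\alpha_j)=2$, so $J$ is a single loop-free vertex. This is the quiver in (3).

In case (a), $(u',\alpha_j)\le1$, so the even number $(u',u')$ is at most 0. The same holds for $u''$. As $(u',u')+(u'',u'')=0$, both vanish. If $(u',\alpha_j)\le0$, then $J$ is affine and $u'=\delta_J$. Otherwise $j$ is loop-free and is joined to the rest of $J$ by one arrow, whose other end has dimension 1. We then move $j$ into $K$ and repeat. Arguing in the same way on the other side gives the quiver in (2).

\emph{Step 2. The leaf $L_0$.} In cases (2) and (3) respectively, consider the types
\begin{gather*}
(\delta_D,1;\delta_D,1;\alpha_1,2;\dots;\alpha_k,2;\delta_{D'},1;\delta_{D'},1),\\
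(\delta_D,1;\delta_D,1;\delta_D,1;\delta_D,1;\alpha_i,2).
\end{gather*}
Each defines a non-ordinary codimension 2 leaf, hence $L_0$. The graphs are $\hat D_{k+3}$ and $\hat D_4$. The image of $\p$ in $\h_{L_0}$ is $k_\ch(P_{L_0}^{A_{L_0}})$, where $\ch$ is a chamber with $\theta|_H$ in its closure. It has dimension $k+1$ in case (2) and 1 in case (3). The image of $[E_0]$ lies outside it, because $E_0$ has nonzero degree on the curves contracted in $X^\theta$. So $\h_{L_0}$ has dimension $k+2$, respectively 2. Being the fixed space of a group of diagram automorphisms, it has type $B_{k+2}$, respectively $G_2$.

\emph{Step 3. The other leaves.} Suppose $D$ is not the one-loop quiver. Let $o$ be the vertex where it is attached, and put $\vartheta=\delta_D-\alpha_o$. We have $(v,\alpha_o)=(\vartheta,\alpha_o)=-2$, and $(v,\alpha_l)=0\le(\vartheta,\alpha_l)$ for the other vertices $l$ of $D$. It follows that $v-\vartheta$ pairs nonpositively with all simple roots.

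Its entries are positive. An entry 1 can occur only in case (2), at an extending vertex of $D$ other than $o$. If such a vertex lies on an arrow that disconnects $Q$, it is an end vertex of $Q$ and its neighbour has entry at least 2. Its complement properly contains $D'$, so is not affine. Therefore $v-\vartheta\in\Sigma_0$ by Theorem \ref{thm:81}.

The summands $(v-\vartheta,1)$ and $(\alpha_l,\vartheta_l)$, $l\in D\setminus\{o\}$, now define a codimension 2 leaf $L\ne L_0$ with $\Gamma_L=D$ and $A_L=1$. It contributes $W_D$, and in the same way we obtain $W_{D'}$. The ranks of the factors found add up to $|Q_0|$. By \eqref{eq:decomp} there are no others.
\end{proof}

\subsection{Types of the factors}
\begin{proof}[Proof of Corollary \ref{cor:types}]
The restriction on types in (1) follows from Section \ref{ss:sigma}, Lemma \ref{lem:fold}, Proposition \ref{prop:roots} and Theorem \ref{thm:exc}. Kleinian singularities realize types $A$, $D$, $E$. For $B_n$ and $G_2$ see \cite[\S3.2]{Wu} or Section \ref{ss:ex}.

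For a multiply laced factor, some $\delta_D$ is repeated in the type of $L$. So $v\ge2\delta_D$ and $-(v,\delta_D)=f(\delta_D)=2$. In $\Gamma_L$, the neighbours of a vertex carrying $\delta_D$ have total multiplicity 2. Their vectors pair negatively with $\delta_D$, so none is supported on $D$. This proves (2).

Type $G_2$ occurs exactly when $\Gamma_L=\hat D_4$ and the type is
\[
(\delta_D,1;\delta_D,1;\delta_D,1;\beta,1;\alpha_i,2).
\]
Here $i$ is loop-free and $(v,\alpha_i)=0$. Since $(\delta_D,\alpha_i)=-1$, the vertex $i$ lies outside $D$ and is joined to it by one arrow, at an extending vertex $o$. Since $(v,\delta_D)=-2$ and $v_i\ge2$, we have $v_i=2$, and no other arrow joins $D$ to its complement. Thus $\beta_i=0$, and the connected support of $\beta$ is disjoint from $D$ or contained in $D$. In the second case $(\beta,\alpha_i)=-1$ forces $\beta\in\{\alpha_o,\delta_D\}$. So $D$ is as in (3), and it determines the type.

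Conversely, given such a $D$, put $\beta=v-3\delta_D-2\alpha_i$. If $v_o=4$, then $Q_0=D\cup\{i\}$ and $\beta\in\{\alpha_o,\delta_D\}$. If $v_o=3$, then $\beta$ is the restriction of $v$ to the complement of $D\cup\{i\}$. This complement is joined to $i$ by one arrow, at a vertex $l$ with $v_l=1$. For $0<\eta<\beta$ with $\eta_l=0$ we have $-(\eta,\beta-\eta)=f(\eta)\ge2$, so $\beta\in\Sigma_0$. In each case the displayed type defines a codimension 2 leaf with graph $\hat D_4$.
\end{proof}

\section{Variation of the stability parameter}\label{s:git}
From now on $v$ is not exceptional, unless stated otherwise.

\subsection{Crepant partial resolutions}
\begin{proposition}\label{prop:compare}
For generic $\theta,\theta'$ we have $\kappa_{\theta'}=w\circ\kappa_\theta$, where $w\in W$ is the unique element making $w\kappa_\theta(\theta')$ dominant. In particular, the subgroup $W\subset\GL(\p)$ does not depend on $\theta$. It preserves $\Lambda$.
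\end{proposition}
\begin{proof}
The two maps agree after restriction to $X^{\reg}$. For a codimension 2 leaf $L$, let $\ch$ and $y\ch$ be the chambers containing $\theta|_H$ and $\theta'|_H$. Both are $A_L$-stable, so $y$ commutes with $A_L$. By Theorem \ref{thm:klein}, the $\h_L$-components of the two maps differ by $k_\ch y^{-1}k_\ch^{-1}\in W_L$. So \eqref{eq:decomp} gives $\kappa_{\theta'}=w\kappa_\theta$ for some $w\in W$. The class $\kappa_{\theta'}(\theta')$ is ample, hence dominant, and this determines $w$.

By Lemma \ref{lem:fold} and the equality $\h_L=k_\ch(P_L^{A_L})$, the curves in each monodromy orbit are disjoint. So $W$ is generated by the reflections \eqref{eq:PL}, which preserve $H^2(Y^{\reg},\ZZ)=\Lambda$.
\end{proof}

For framed quiver varieties, the first part of the next result is due to Bellamy, Craw and Schedler \cite{BCS}.

\begin{corollary}\label{cor:git}
\begin{enumerate}
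\item Every projective crepant birational morphism $X'\to X$ with $X'$ normal is isomorphic to $X^{\theta_0}\to X$ for some $\theta_0\in\Lambda_\QQ$.
\item The class group $\Cl(X)$ is the quotient of $\Lambda$ by the lattice spanned by the coroots of $W$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $Y'\to X'$ be a $\QQ$-factorial terminalization \cite{BCHM}, and let $b$ be the pullback of an ample class. Fix a generic $\theta$ and put $\theta_0=\kappa_\theta^{-1}(b)$. Choose a generic $\theta'$ close to $\theta_0$ with $\kappa_\theta(\theta')$ ample on $Y'$. Proposition \ref{prop:compare} gives $\kappa_{\theta'}=\kappa_\theta$. The varieties $Y'$ and $X^{\theta'}$ are isomorphic in codimension 1 and share an ample class, so they are isomorphic over $X$. Both $X'$ and $X^{\theta_0}$ are then the target of the contraction defined by $b$.

(2) By Theorem \ref{thm:kirwan} and universal coefficients, $H_1(Y^{\reg},\ZZ)=0$. So $\Pic(Y^{\reg})$ is torsion-free, and the Chern class identifies it with $\Lambda$. The group $\Cl(X)$ is its quotient by the classes of the exceptional prime divisors. By \eqref{eq:PL}, these are the negatives of the simple coroots.
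\end{proof}

\subsection{Leaves of higher codimension}
When $\Phi_v$ does not span $\p^*$, the roots alone do not determine the action of $W$ on $\p$. We therefore use the other values of $f$. Write $\bar\eta$ for the image of $\eta\in\ZZ^{Q_0}$ in $\p^*$. With $\eta$ ranging over $0<\eta<v$, put
\[
V_n=\operatorname{span}\{\bar\eta\mid f(\eta)\le n\},\qquad\Xi_n=\{\CC\bar\eta\mid f(\eta)=n,\ \bar\eta\notin V_{n-1}\}.
\]
Then $V_1=0$, the space $V_n$ is spanned by $V_{n-1}$ and the lines in $\Xi_n$, and $V_n=\p^*$ for large $n$.

\begin{proposition}\label{prop:lines}
The group $W$ preserves each set $\Xi_n$.
\end{proposition}
\begin{proof}
For $\theta_0\in\Lambda_\QQ$, call a point of $X^{\theta_0}$ \emph{mixed} if some $\beta^j$ in its type is not proportional to $v$. Let $c(\theta_0)$ be the codimension of the mixed locus, or $\infty$ if that locus is empty.

\emph{Step 1. The function $c$ is $W$-invariant.} Let $\theta$ be generic and close to $\theta_0$. We claim that a point is mixed exactly when the fiber of $X^\theta\to X^{\theta_0}$ over it has positive dimension. At a point that is not mixed, $\theta|_H=0$ and the map is a local isomorphism. At a mixed point $\theta|_H\ne0$. Suppose the fiber there is finite. Then the projective birational map
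\[
\M_0^{\theta|_H}(\underline Q,m)\to\M^0_0(\underline Q,m)
\]
is finite, by the contracting $\CC^*$-action, and hence an isomorphism, by normality. Its target is contractible, so $\cO(\theta|_H)$ has zero rational Chern class. Pulling back to a nearby generic parameter contradicts the injectivity in Theorem \ref{thm:kirwan} for $(\underline Q,m)$. This proves the claim.

Let $w\in W$, and choose $\theta$ so that $w\theta$ is also generic. By Proposition \ref{prop:compare}, $\kappa_{w\theta}\circ w=\kappa_\theta$. So $X^\theta$ and $X^{w\theta}$ share an ample class and are isomorphic over $X$. Their contractions to $X^{\theta_0}$ and $X^{w\theta_0}$ are defined by the same class $\kappa_\theta(\theta_0)$. The claim gives $c(w\theta_0)=c(\theta_0)$.

\emph{Step 2.} Let $\ell\not\subset V_{n-1}$ be a rational line in $\p^*$, and let $\theta_0$ be a general rational point of $\ell^\perp$. We show that
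\begin{equation}\label{eq:crit}
\ell\in\Xi_n\iff c(\theta_0)\le2n-2 .
\end{equation}
For a mixed leaf, all $\bar\beta^j$ lie in $\ell$. At least two of them are nonzero, since $\sum m_j\bar\beta^j=0$. These lie outside $V_{n-1}$, so they have $f(\beta^j)\ge n$. By \eqref{eq:codim} the leaf has codimension at least $2n-2$. Equality forces $f(\beta^j)=n$ for these $j$, and so $\ell\in\Xi_n$.

Conversely, let $\ell=\CC\bar\eta$ with $f(\eta)=n$. For a splitting $\eta=\eta'+\eta''$ into nonzero dimension vectors,
\[
n=f(\eta')+f(\eta'')+2(\eta',\eta'').
\]
If $(\eta',\eta'')\ge0$, then $\bar\eta'$ and $\bar\eta''$ lie in $V_{n-1}$, which is impossible. So $(\eta',\eta'')<0$ for every splitting. Among the $\eta$-dimensional representations of $Q$, those that decompose according to the splitting have codimension at least $-(\eta',\eta'')$. Hence a general one is indecomposable, and $\eta$ is a root by Kac's theorem \cite{Kac}. The same applies to $v-\eta$. Lemma \ref{lem:codim}(2) now provides a mixed leaf of codimension at most $2n-2$. This proves \eqref{eq:crit}.

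If $W$ preserves $V_{n-1}$, then by Step 1 and \eqref{eq:crit} it preserves $\Xi_n$, and hence $V_n$. The proposition follows by induction.
\end{proof}

\section{The Namikawa-Weyl group via the Coulomb branch}\label{s:coulomb}

\subsection{Functions of degree 2}
Let $\A$ be the Poisson algebra of functions on the Coulomb branch of $(G,R)$, defined by Braverman, Finkelberg and Nakajima \cite{BFN}. We recall the properties that we need from \cite[\S\S2(iii), 3, 5 and Proposition 6.6]{BFN}.

The algebra $\A$ is graded by $\pi_1(G)=\ZZ^{Q_0}/\ZZ v$. It also has the grading $\A=\bigoplus\A_n$ of the monopole formula, for which the bracket has degree $-2$. The subspace $\p=H^2(BG,\CC)$ lies in $\A_2$. The bracket with $\chi\in\p$ acts on the component of $\beta\in\pi_1(G)$ by the scalar $\chi\cdot\beta$.

By the monopole formula, $\A$ is isomorphic as a graded vector space to the direct sum of the spaces $H^*(BG_\nu,\CC)$. Here $\nu$ runs over the dominant coweights and $G_\nu$ is the centralizer of $\nu$. The summand of $\nu$ lies over the class of $\nu$ in $\pi_1(G)$, and its degree is shifted by
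\[
\sum_{\omega\text{ weight of }R}|\omega(\nu)|-\sum_{\omega\text{ root of }G}|\omega(\nu)| .
\]
Taking the dimension vectors of the sets $\{r\in[v]\mid\nu_r\ge k\}$, $k\in\ZZ$, identifies dominant coweights with chains $v>\eta^1\ge\dots\ge\eta^l>0$, $l\ge0$. The class and the shift become
\begin{equation}\label{eq:monopole}
\eta^1+\dots+\eta^l\qquad\text{and}\qquad f(\eta^1)+\dots+f(\eta^l).
\end{equation}
Since $f\ge2$, each $\A_n$ is finite-dimensional, and $\A_2$ is a Lie algebra of the form
\begin{equation}\label{eq:A2}
\A_2=\p\oplus\bigoplus_{\beta\in\Phi_v}\CC e_\beta .
\end{equation}

The element $e_\beta$ is the monopole operator of a minuscule coweight. Let $T$ be the diagonal torus of $G$. For $S\subset[v]$, let $t^S$ be the character of the dual torus $T^\vee$ given by the indicator vector $1_S$. Localization embeds $\A$ into the Poisson field of rational functions on $T^*T^\vee$, with
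\[
e_\beta=\sum_{\dim S=\beta}a_S(z)\,t^S,\qquad a_S\,a_{[v]\setminus S}=\pm F_S,
\]
where the sign depends only on $\beta$. Explicitly, $a_S$ is, up to such a sign, the product of the weights of $R$ that are negative on $1_S$, divided by the product of the roots of $G$ that are positive on $1_S$.

The bracket $\{e_\beta,e_{v-\beta}\}$ has degree 2 and lies over $0\in\pi_1(G)$. So it belongs to $\p$ and equals its own constant term in $t$. We have
\[
\{a\,t^S,b\,(t^S)^{-1}\}=\pm\sum_{r\in S}\frac{\partial(ab)}{\partial z_r}
\]
for functions $a,b$ of $z$, with a universal sign. Comparison with \eqref{eq:h} gives
\begin{equation}\label{eq:bracket}
\{e_\beta,e_{v-\beta}\}=\pm h_\beta .
\end{equation}
The main difficulty is to show that this does not vanish. We defer the proof of the next lemma to the end of the section.

\begin{lemma}\label{lem:positive}
For $\beta\in\Phi_v$ we have $h_\beta\in\Lambda_\QQ$ and $h_\beta\cdot\beta>0$.
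\end{lemma}

\subsection{Comparison of the two Weyl groups}
\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
By Theorem \ref{thm:main}(2), the elements $e_\beta$ have distinct nonzero $\p$-weights. So the radical of $\A_2$ is spanned by a subspace of $\p$ and some of the $e_\beta$. By \eqref{eq:bracket} and Lemma \ref{lem:positive}, the elements $e_\beta$, $h_\beta$, $e_{v-\beta}$ span a copy of $\mathfrak{sl}_2$. Hence no $e_\beta$ lies in the radical. The radical is thus an ideal contained in $\p$, and so it is central. Therefore $\A_2$ is reductive, with Cartan subalgebra $\p$, roots $\Phi_v$ and coroots $2h_\beta/(h_\beta\cdot\beta)$. Let $W'\subset\GL(\p)$ be its Weyl group.

Each $\A_n$ is a finite-dimensional $\A_2$-module, so its set of weights is $W'$-stable. By \eqref{eq:monopole}, the weights of $\A$ generate the lattice dual to $\Lambda$. Also by \eqref{eq:monopole}, the weights of $\A_n$ outside $V_{n-1}$ are exactly the $\bar\eta\notin V_{n-1}$ with $0<\eta<v$ and $f(\eta)=n$. By induction on $n$, the group $W'$ preserves every $\Xi_n$.

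By Propositions \ref{prop:compare} and \ref{prop:lines}, $W$ preserves the same lattice and the same sets of lines. The primitive lattice vectors on these lines form a finite set spanning $\p^*$. So $W$ and $W'$ generate a finite group, which preserves a Euclidean form on $\Lambda_\RR$. A reflection in this group is determined by its mirror. Both $W$ and $W'$ are generated by reflections with mirrors $\beta^\perp$, $\beta\in\Phi_v$. These reflections therefore coincide, and $W=W'$.
\end{proof}

\subsection{Examples}\label{ss:ex}
\begin{example}
Let $Q$ be a chain with vertices $0,1,\dots,n$, where $n\ge2$, with at least two loops at $0$ and one loop at $n$. Take $v=(2,\dots,2)$. Then $v\in\Sigma_0$ by Theorem \ref{thm:81}. It is divisible and not exceptional, so $X$ has no projective symplectic resolution. The type
\[
(2\alpha_0+\alpha_1,1;\ \alpha_1,1;\ \alpha_2,2;\dots;\alpha_{n-1},2;\ \alpha_n,1;\ \alpha_n,1)
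\]
gives a codimension 2 leaf with graph $\hat D_{n+1}$ and a factor of type $B_n$. Since $\dim\p=n$, this factor is all of $W$. The simple roots $\alpha_1,\dots,\alpha_n$ are a basis of the lattice dual to $\Lambda$, and \eqref{eq:h} gives $\alpha_n^\vee=(0,\dots,0,-2,2)$. We obtain $\A_2\cong\mathfrak{so}_{2n+1}$ and $\Cl(X)\cong\ZZ/2\ZZ$.
\end{example}

\begin{example}
Let $Q$ have vertices $1,2,3$, with one arrow between 1 and 2 and two arrows between 2 and 3. Take $v=(2,4,3)$, which lies in $\Sigma_0$ and has no entry equal to 1. With $\delta=\alpha_2+\alpha_3$, the set $\Phi_v$ consists of
\[
\alpha_1,\quad\delta,\quad\alpha_1+\delta,\quad\alpha_1+2\delta,\quad\alpha_1+3\delta,\quad2\alpha_1+3\delta
\]
and their complements in $v$. It has type $G_2$, and illustrates the case $v|_D=3\delta_D+\alpha_o$ of Corollary \ref{cor:types}(3).
\end{example}

\begin{example}
Let $Q$ have one vertex and two loops, and take the exceptional vector $v=2$. Then $W=\ZZ/2\ZZ$, while $\p=0$ and $\A_2$ is one-dimensional by \eqref{eq:A2}. So exceptional vectors must be excluded from Theorem \ref{thm:main}(4).
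\end{example}

It remains to prove Lemma \ref{lem:positive}. The measure and the contour shift in Step 2 come from the sphere trace on quantized Coulomb branches; see \cite{GO,Zha,Kly}. We give a direct argument.

\begin{proof}[Proof of Lemma \ref{lem:positive}]
For $r\ne s$ in $[v]$, let $\epsilon_{rs}=1$ if $i(r)=i(s)$ and $\epsilon_{rs}=0$ otherwise. Put $n_{rs}=2\epsilon_{rs}-(r,s)\ge0$ and
\[
\phi_{rs}(x)=\frac{x^{n_{rs}}}{(x^2-\hbar^2)^{\epsilon_{rs}}}.
\]
This function is even or odd in $x$, and it is even when $\epsilon_{rs}=1$.

\emph{Step 1. A difference formula for $h_\beta$.} Let $\eta\ge0$ satisfy $\eta\le\beta$ and $\eta\le v-\beta$, and let $K\subset[v]$ have dimension $v-2\eta$. Define
\begin{gather*}
\Psi_{S,K}(z)=\prod_{r\in S,\ s\in K\setminus S}\phi_{rs}(z_r-z_s),\\
\Theta_K=\sum_{S\subset K,\ \dim S=\beta-\eta}\bigl(\Psi_{S,K}(z+\hbar1_S)-\Psi_{S,K}(z-\hbar1_S)\bigr).
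\end{gather*}
The rational function $\Theta_K$ is odd in $\hbar$ and symmetric in the variables over each vertex. It is homogeneous in $(z,\hbar)$ of degree
\[
-(\beta-\eta,v-\beta-\eta)=2-f(\eta).
\]
We show by induction on $|K|$ that $\Theta_K$ is a polynomial, and that it vanishes if $\eta\ne0$.

Its possible poles are simple. They lie along $z_s=z_r$ and $z_s=z_r+2\hbar$, where $\epsilon_{rs}=1$. Those of the first kind cancel by symmetry. For the second kind put $K'=K\setminus\{r,s\}$. The singular terms come in pairs, indexed by the subsets $S'\subset K'$ of dimension $\beta-\eta-\alpha_{i(r)}$. Each pair consists of the term with $+\hbar$ for $S=S'\cup\{r\}$ and the term with $-\hbar$ for $S=S'\cup\{s\}$. Both contain the singular factor $\phi_{rs}(z_r-z_s+\hbar)$. On the hyperplane write $y=z_r+\hbar=z_s-\hbar$. In both terms, the other factors involving $r$ or $s$ have product
\[
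\prod_{q\in K'\setminus S'}\phi_{rq}(y-z_q)\prod_{q\in S'}\phi_{rq}(z_q-y)=\pm\prod_{q\in K'}\phi_{rq}(y-z_q),
\]
with a sign depending only on $\dim S'$. So either there are no singular terms, or the residue is a multiple of $\Theta_{K'}$, which vanishes by induction. Thus $\Theta_K$ is a polynomial. If $\eta\ne0$, it has degree at most 0 and is odd in $\hbar$, so it is zero.

For $\eta=0$, it follows that $\Theta:=\Theta_{[v]}$ is $\hbar$ times a linear form in $z$. Expanding to first order in $\hbar$ gives
\[
\Theta=2\hbar\,h_\beta .
\]
So $h_\beta$ is a linear form with rational coefficients. It is symmetric and invariant under simultaneous translation of the $z_r$, which means that $h_\beta\in\Lambda_\QQ$.

\emph{Step 2. Positivity.} Set $\hbar=\pi\sqrt{-1}/2$. On $\mathfrak t_\RR=\RR^{[v]}/\RR1_{[v]}$ consider the nonnegative function
\[
\sigma(z)=\prod_{\{r,s\}}\frac{\sinh^{2\epsilon_{rs}}(z_r-z_s)}{\cosh^{n_{rs}}(z_r-z_s)},
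\]
where the product is over unordered pairs of distinct elements. It decays exponentially, because
\[
-\sum_{\{r,s\}}(r,s)\,|z_r-z_s|=\int_\RR f\bigl(\dim\{r\mid z_r>c\}\bigr)\,dc\ \ge\ 2\bigl(\max_rz_r-\min_rz_r\bigr).
\]

Let $\dim S=\beta$. In the product $\Psi_{S,[v]}(z\pm\hbar1_S)\,\sigma(z)$, a pair $r\in S$, $s\notin S$ contributes
\[
\frac{(y\pm\hbar)^{n_{rs}}}{\cosh^{n_{rs}}y}\left(\frac{\sinh^2y}{y(y\pm2\hbar)}\right)^{\epsilon_{rs}},\qquad y=z_r-z_s .
\]
This is holomorphic on the closed strip between $\RR$ and $\RR\mp\hbar$. It is bounded there by a polynomial in $|y|$ times $e^{(r,s)|\operatorname{Re}y|}$. At $y=x\mp\hbar$ with $x$ real, it equals
\[
(\pm\sqrt{-1})^{-(r,s)}\left(\frac{x}{\sinh x}\right)^{n_{rs}}\left(\frac{\cosh^2x}{x^2+\pi^2/4}\right)^{\epsilon_{rs}} .
\]
The product of the constant factors over all such pairs is $(\pm\sqrt{-1})^{f(\beta)}=-1$. The remaining factors of $\sigma$ are unchanged by translation along $1_S$. So for $\chi\in\Lambda_\RR$ we may move the contour by $\mp\hbar1_S$, obtaining
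\[
\int_{\mathfrak t_\RR}\Psi_{S,[v]}(z\pm\hbar1_S)\,\chi(z)\,\sigma(z)\,dz=-\int_{\mathfrak t_\RR}g_S(z)\bigl(\chi(z)\mp\hbar\,\chi\cdot\beta\bigr)\,dz .
\]
Here $g_S$ does not depend on the sign, is positive almost everywhere, and decays exponentially. Subtract the two identities, sum over $S$, and divide by $2\hbar$. By Step 1,
\[
\int_{\mathfrak t_\RR}h_\beta(z)\,\chi(z)\,\sigma(z)\,dz=(\chi\cdot\beta)\sum_{\dim S=\beta}\int_{\mathfrak t_\RR}g_S(z)\,dz .
\]
By Lemma \ref{lem:basic}(1), $\chi\cdot\beta\ne0$ for some $\chi$, so $h_\beta\ne0$. Taking $\chi=h_\beta$ makes the left side positive. Hence $h_\beta\cdot\beta>0$.
\end{proof}

\end{document}
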